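\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A smooth hypersurface without finite jet determination]{A nonflat smooth hypersurface in $\C^2$ whose stability group is not determined by any finite jet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H12, 32V40, 32H50}

\begin{abstract}
We construct a smooth pseudoconvex hypersurface in $\C^2$, not Levi-flat near 0, whose stability group at 0 is not determined by jets of any finite order. In higher dimensions the hypersurface can be taken strictly pseudoconvex on a dense set. We also prove that in $\C^2$ such behavior requires a complex curve: at every minimal point of a smooth hypersurface, of finite type or not, 2-jets suffice.
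\end{abstract}

\maketitle

\section{Statement of Results}

Let $M\subset\C^N$ be a smooth ($C^\infty$) real hypersurface and let $p\in M$. The germs of biholomorphisms of $(\C^N,p)$ which carry $(M,p)$ to itself form the \emph{stability group} $\Aut(M,p)$. We say that this group is \emph{determined by $\ell$-jets} if no element other than the identity agrees with the identity to order $\ell$ at $p$.

One calls $M$ \emph{minimal} at $p$ if it contains no complex hypersurface through $p$. A point of \emph{finite type}, in the sense of Kohn and Bloom--Graham, is always minimal. The converse holds for real-analytic hypersurfaces but not for smooth ones, as $\Im w=e^{-1/|z|^2}$ shows.

For real-analytic hypersurfaces, jet determination is well understood. Chern and Moser \cite{CM} proved that 2-jets suffice at Levi-nondegenerate points. Ebenfelt, Lamel and Zaitsev \cite{ELZ} proved the following two statements for every \emph{real-analytic} $M\subset\C^2$.
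\begin{itemize}
\item[(A)] If $M$ is minimal at $p$, then $\Aut(M,p)$ is determined by 2-jets.
\item[(B)] If $M$ is not Levi-flat in any neighborhood of $p$, then $\Aut(M,p)$ is determined by jets of some finite order.
\end{itemize}
Kowalski \cite{Kow} showed that the order in (B) can exceed 2, and Zaitsev \cite{Zai} generalized his example to make it arbitrarily large. By the work of Baouendi, Mir and Rothschild \cite{BMR} and of Juhlin \cite{Juh}, finite jet determination holds for all holomorphically nondegenerate real-analytic hypersurfaces in $\C^N$. In particular it holds whenever $p$ is a limit of Levi-nondegenerate points.

For smooth hypersurfaces the general theorems, such as those of \cite{Ebe,LM07,KMZ}, assume some nondegeneracy of the Taylor series of $M$ at $p$; see the survey \cite{LM22}. At points of infinite type, tangent vector fields and stability groups have been computed for special classes of defining functions \cite{KN,HN,NDPK}. Kim and Zaitsev \cite{KZ} found smooth examples whose stability groups are not Lie groups, although they are subgroups of Lie groups. As far as we know, it has remained open whether (A) and (B) hold without analyticity.

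We decide both questions. Statement (B) is false for smooth hypersurfaces, as is its analogue in every higher dimension. Write $e=(1,0,\dots,0)\in\C^d$.

\begin{thm}\label{example}
For every $d\ge1$ there is a smooth pseudoconvex hypersurface $M\subset\C^d_z\times\C_w$ through $0$ with the following properties.
\begin{itemize}
\item[(i)] The origin is a limit of strictly pseudoconvex points of $M$. If $d\ge2$, such points are dense in $M$.
\item[(ii)] For every $k\ge1$, the group $\Aut(M,0)$ contains a map
\[
H_k(z,w)=\big(z+w^ke+O(w^{k+1}),\,w\big).
\]
\end{itemize}
In particular, $\Aut(M,0)$ is not determined by $\ell$-jets for any $\ell$.
\end{thm}

Statement (A), on the other hand, is true for smooth hypersurfaces.

\begin{thm}\label{minimal}
If a smooth hypersurface $M\subset\C^2$ is minimal at $p$, then $\Aut(M,p)$ is determined by $2$-jets. If $M$ is minimal and of infinite type at $p$, then $\Aut(M,p)$ is determined by $1$-jets.
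\end{thm}

The proofs occupy Sections 2 and 3. Some comments come first.

\medskip\noindent\textbf{Remark 1.} Theorem \ref{example} rests on the mechanism behind Kowalski's example. His hypersurface is a branch of the preimage of $\Im w=|z|^2$ under the singular map $(z,w)\mapsto(zw,w^2)$, and his automorphisms are lifts of those of the sphere. (See \cite{Kru} for a systematic treatment in terms of blow-ups.) Symmetries which fix the center of a blow-up survive it, but act differently along the exceptional set. We start from the translations $z\mapsto z+w^ke$ and use this principle infinitely often, on fibers $\{w=c\}$ accumulating at $\{w=0\}$. Each step turns one more generator into a deck transformation near that fiber. Eventually there are enough invariant holomorphic functions to bend the hyperplane $\Im w=0$ invariantly.

\medskip\noindent\textbf{Remark 2.} The failure of jet determination cannot be seen infinitesimally. Any finitely many holomorphic vector fields at 0 with real parts tangent to $M$ are defined near a strictly pseudoconvex point, so these fields form a finite-dimensional space by \cite{CM}. The proof also shows that $M$ can be taken in any Gevrey class of order greater than 1. A variant in $\C^N$, $N\ge3$, is pseudoconvex and everywhere of finite type, has strictly pseudoconvex points accumulating at 0, and again has no finite jet determination. We do not know whether an example in $\C^2$ can have a dense set of strictly pseudoconvex points.

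\medskip\noindent\textbf{Remark 3.} Several other ideas are borrowed. The passage to the limit follows the approximation by conjugation method \cite{AK}, and the gluing step is an elementary case of Forstneri\v c's splitting lemma \cite{For}. The repeated exponentials and logarithms recall P\'erez-Marco's construction of large centralizers \cite{PM}. Perturbing a smooth hypersurface while keeping countably many germs of symmetries is the approach of \cite{KZ}. The invariant petals in Section 3 are parabolic curves of the kind constructed in \cite{Hak,LS}. We prove the versions that we need.

\section{Proof of Theorem \ref{example}}

Let $B_R=\{z\in\C^d:|z|<R\}$ and $\Delta_k=\{w\in\C:|w|<2^{-k}\}$, and let $A_m=\Delta_m\setminus\overline{\Delta}_{m+1}$, for $k,m\ge1$. An open disc is \emph{admissible} if its center is real and its closure lies in some $A_m$. Such a disc is contained in $\Delta_k$ for $k\le m$ and disjoint from $\Delta_k$ for $k>m$. We regard $w$ as a parameter: for $\C^d$-valued maps, $F\circ G$ means $F(G(z,w),w)$, and inverses are understood in the same way. The theorem follows from this lemma.

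\begin{lem}\label{main}
There are holomorphic maps $h_k:B_3\times\Delta_k\to\C^d$, $k\ge1$, with $|h_k-z|\le1$ and
\begin{equation}\label{lead}
h_k(z,w)=z+w^ke+O(w^{k+1}),
\end{equation}
together with disjoint admissible discs $W_j$ and bounded holomorphic maps $\Psi_j:B_3\times W_j\to\C^d$, such that $\det\partial_z\Psi_j$ has no zeros and
\[
\Psi_j\circ h_k=\Psi_j\quad\text{on }B_1\times W_j\quad\text{whenever }W_j\subset\Delta_k.
\]
The set $\bigcup_jW_j\cap\R$ accumulates at $0$. If $d\ge2$, it is dense in $(-\frac12,\frac12)$.
\end{lem}

Assume the lemma, and write $w=u+iv$. Choose disjoint open intervals $J_n$, each relatively compact in some $W_{j(n)}$, whose union is dense in $\bigcup_jW_j\cap\R$. Let $\chi_n(u)$ be smooth, positive on $J_n$ and zero elsewhere. Let $\psi_n(v)$ be a cutoff function, equal to 1 near 0, with support so small that $\chi_n(u)\psi_n(v)$ is compactly supported in $W_{j(n)}$. On $B_2\times\Delta_1$ put
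\[
\rho=-v+\sum_n\varepsilon_n\,\chi_n(u)\,\psi_n(v)\,|\Psi_{j(n)}(z,w)|^2 .
\]
If the $\varepsilon_n>0$ are small enough, the series converges in $C^\infty$ and $\rho_v<0$. Then $M=\{\rho=0\}$ is a smooth hypersurface through 0, locally a graph over $(z,u)$. The map $H_k=(h_k,w)$ satisfies $\rho\circ H_k=\rho$ on $B_1\times\Delta_k$, which proves (ii).

Where $u\notin\bigcup J_n$, the sum vanishes to infinite order, so the Levi form is zero. Now let $u\in J_n$, and drop the index. For small $\varepsilon$ we have $\psi=1$ near this part of $M$. In the local holomorphic coordinates $(\zeta,w)=(\Psi(z,w),w)$,
\[
\rho/\chi=\varepsilon|\zeta|^2-F(w),\qquad F=v/\chi(u).
\]
Since $|F_w|\ge1/(2\chi)$, a complex tangent vector $(\xi,\omega)$ satisfies $|\omega|\le2\varepsilon\chi|\zeta||\xi|$. On $M$ we have $4F_{w\bar w}=\varepsilon|\zeta|^2(2\chi'^2-\chi\chi'')/\chi^2$. The Levi form is therefore
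\[
\varepsilon|\xi|^2-F_{w\bar w}|\omega|^2\ \ge\ \varepsilon|\xi|^2\big(1-\varepsilon^2|\zeta|^4\,|2\chi'^2-\chi\chi''|\big),
\]
which is positive definite for small $\varepsilon$. So $M$ is pseudoconvex and (i) holds.

The two variants in Remark 2 are obtained as follows. Given $1<s'<s$, take $\chi_n,\psi_n$ of Gevrey order $s'$. Each term of the series then has finite norm $\sup_\alpha\|\partial^\alpha\cdot\|_\infty/(|\alpha|!)^s$, so $\rho$ is of Gevrey order $s$ for small $\varepsilon_n$. For the second variant, put $\sigma_n=\chi_n\psi_n$ and consider the hypersurface
\[
\Im\tau=|w|^2+\sum_n\varepsilon_n\sigma_n^2|\Psi_{j(n)}|^2
\]
in $\C^{d+2}$, which is preserved by the germs $H_k\times\id$. For small $\varepsilon_n$, the complex Hessian of the right side is at least $\frac12(|\omega|^2+\varepsilon_n\sigma_n^2|\xi|^2)$ where $\sigma_n\ne0$. It equals $|\omega|^2$ where all $\sigma_n$ vanish.

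It remains to prove Lemma \ref{main}. A \emph{system of radius $R$} is a sequence $h=(h_k)_{k\ge1}$ of holomorphic maps $h_k:B_R\times\Delta_k\to\C^d$ which satisfy \eqref{lead} and $\sup_k\|h_k-z\|_\infty<1$. A \emph{chart} for $h$ over an admissible disc $D\subset A_m$ is a holomorphic map $\Psi:B_{R+1}\times D\to\C^d$ such that $\det\partial_z\Psi$ has no zeros and
\[
\Psi\circ h_k=\Psi+t_k(w)\,e\quad\text{on }B_R\times D,\qquad 1\le k\le m,
\]
where the $t_k\in\Q(w)$ are rational functions without poles in $D$. A chart need not be injective in $z$. Its \emph{rank} is the dimension of the $\Q$-span of $t_1,\dots,t_m$. We want charts of rank zero, and the next lemma lowers the rank.

\begin{lem}\label{surgery}
Let $h$ be a system of radius $R$ with a chart of rank $\nu\ge1$ over $D$. Let $3<R'<R$ and $0<\varepsilon<R-R'$. Then there are a closed disc $K\subset D$ with real center $c$, a system $h'$ of radius $R'$, and a holomorphic map $\beta:B_{R'+1}\times(\C\setminus K)\to\C^d$, injective in $z$, such that:
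\begin{itemize}
\item[(a)] $|\beta-z|<\varepsilon$, and for all $k$ we have $|h'_k-h_k|<\varepsilon$ on $B_{R'}\times\Delta_k$ and $\beta\circ h'_k=h_k\circ\beta$ on $B_{R'}\times(\Delta_k\setminus K)$;
\item[(b)] $h'$ has a chart of rank $\nu-1$ over a disc in $K$ centered at $c$;
\item[(c)] if $d\ge2$, then $h'$ has a chart over a small disc about each real point of $K\setminus\{c\}$.
\end{itemize}
\end{lem}

By (a), a chart $\Psi$ for $h$ over a disc disjoint from $K$ gives a chart $\Psi\circ\beta$ for $h'$ with the same functions $t_k$.

\medskip\noindent\emph{Proof of Lemma \ref{main}:} Start with the system $h_k=z+w^ke$ of radius 4, for which $\Psi=z$ is a chart over every admissible disc. We apply Lemma \ref{surgery} repeatedly, using $R'=3+2^{-n}$ and some $\varepsilon<2^{-n}$ in the $n$-th application.

If $d=1$, let $I_l=(2^{-l-1},2^{-l})$. If $d\ge2$, let $I_1,I_2,\dots$ list the open subintervals of $(-\frac12,\frac12)$ with rational endpoints. We treat these intervals in turn. If $I_l$ meets a disc $W_j$ chosen earlier, we do nothing. Otherwise we take a chart for the current system over a disc $D$ with $\overline D\cap\R\subset I_l$. For $d=1$ such a chart exists because all earlier discs $K$ lie outside $A_l$. For $d\ge2$ it exists because, by (a) and (c), there are charts near all but finitely many real points of each $A_m$. We apply Lemma \ref{surgery} to this chart, then to the chart given by (b), and so on until we reach a chart of rank zero. We call it $\Psi_j$, with $j$ the next unused index, and let $W_j$ be a disc concentric with its disc and strictly smaller.

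All discs $K$ used later are disjoint from $\overline W_j$. So at each later application we may replace $\Psi_j$ by $\Psi_j\circ\beta$, which is again a chart of rank zero, holomorphic near $\overline B_4\times\overline W_j$. When $\Psi_j$ is first defined, choose $\theta_j>0$ such that every holomorphic map within $\theta_j$ of $\Psi_j$ on $B_4\times W_j$ has nonvanishing Jacobian in $z$ on $B_3\times W_j$. In the $n$-th application, take $\varepsilon$ so small that each of the finitely many $\Psi_j$ already defined changes by less than $2^{-n}\theta_j$ on $\overline B_4\times\overline W_j$.

Then the $h_k$ converge uniformly on $B_3\times\Delta_k$, and the $\Psi_j$ converge uniformly on $B_4\times W_j$. The limits have the required properties, and every $I_l$ meets some $W_j$. \qed

\medskip\noindent\emph{Proof of Lemma \ref{surgery}:} Let $\Psi$ be the given chart, with $D\subset A_m$. Choose $j$ with $t_j\not\equiv0$, a rational number $c\in D$ with $t_j(c)\ne0$, and a disc $D_0=\{|w-c|<\delta\}\Subset D$ on whose closure $t_j$ has no zeros. Multiply $\Psi$ by $n/t_j$ for a suitable positive integer $n$. This does not change the rank, and afterwards $t_j$ is a nonzero constant and $t_k(c)\in\Z$ for all $k\le m$. Put
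\[
s=w-c,\qquad \mu_k=e^{2\pi it_k},\qquad \hat t_k=\frac{t_k-t_k(c)}{s}\in\Q(w).
\]
Then $\mu_k(c)=1$. The span of the $\hat t_k$ has dimension $\nu-1$, because the kernel of $t\mapsto\hat t$ consists of the constants. Let $K=\{|s|\le\delta/2\}$ and $\Gamma=D_0\setminus K$.

\emph{The blow-up.} Let $T_k(\zeta)=\zeta+t_ke$, for $k\le m$. For $\zeta$ in a fixed large ball and small $\eta>0$, we shall define holomorphic maps $T^\eta_k$ for $w\in D_0$, $G$ for $w\in\Gamma$, and $\Theta$ for $w$ in a neighborhood of $c$ depending on $\eta$. They will satisfy
\begin{equation}\label{model}
G\circ T_k^\eta=T_k\circ G,\qquad \Theta\circ T^\eta_k=\Theta+\hat t_ke,\qquad \det\partial_\zeta\Theta\ne0,
\end{equation}
and $T^\eta_k\to T_k$ and $G\to\id$ uniformly as $\eta\to0$. All logarithms below are principal values at points near 1.

For $d=1$, write $E=e^{2\pi i\zeta}$ and set
\begin{gather*}
G=\zeta+\frac1{2\pi i}\log\Big(1+\frac{\eta}{sE}\Big),\qquad
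\Theta=\frac1{2\pi is}\log\Big(1+\frac{sE}{\eta}\Big),\\
T^\eta_k=\zeta+t_k+\frac1{2\pi i}\log\Big(1+\frac{\eta\,(1-\mu_k^{-1})}{sE}\Big).
\end{gather*}
The map $T^\eta_k$ is holomorphic across $s=0$ because $\mu_k(c)=1$. It multiplies $\eta+sE$ by $\mu_k$. In other words, it is the lift of multiplication by $\mu_k$ through the blow-down $(E,s)\mapsto(\eta+sE,s)$. Now $e^{2\pi iG}=(\eta+sE)/s$ and $e^{2\pi is\Theta}=(\eta+sE)/\eta$. Taking logarithms gives the two identities in \eqref{model}: both sides of the first are close to $\zeta+t_k$, and for the second we use $\log\mu_k=2\pi is\hat t_k$ near $c$. Finally, $\Theta=E/(2\pi i\eta)$ at $s=0$, so $\partial_\zeta\Theta\ne0$ for small $s$.

For $d\ge2$, write $\zeta=(x,y,\zeta')\in\C\times\C\times\C^{d-2}$ and $E=e^{2\pi ix}$, and set
\begin{gather*}
G=\Big(x,\ y+\frac{\eta E}{s},\ \zeta'\Big),\qquad
T^\eta_k=\Big(x+t_k,\ y+\eta E\,\frac{1-\mu_k}{s},\ \zeta'\Big),\\
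\Theta=\Big(-\frac1{2\pi is}\log\Big(1+\frac{sy}{\eta E}\Big),\ E+\frac{sy}{\eta},\ \zeta'\Big).
\end{gather*}
Here $T^\eta_k$ preserves $\eta E+sy$ and multiplies $E$ by $\mu_k$, which gives both identities. At $s=0$ we have $\Theta=(-y/(2\pi i\eta E),E,\zeta')$, with Jacobian $1/\eta$. In this case $G$ is an automorphism of $\C^d$, and the first identity holds, for \emph{every} $w\in D_0\setminus\{c\}$.

\emph{Transfer through the chart.} Fix $R'<R_2<R_1<R$. The map $\Psi$ is locally biholomorphic in $z$, uniformly on compact sets. Hence for small $\eta$ there are unique holomorphic maps $\tilde h_k$ on $B_{R_1}\times D_0$, close to $h_k$, and $\gamma$ on $B_{R_1+1}\times\Gamma$, close to the identity, with
\[
\Psi\circ\tilde h_k=T^\eta_k\circ\Psi\quad(k\le m),\qquad\Psi\circ\gamma=G\circ\Psi .
\]
As $\eta\to0$, they tend uniformly to $h_k$ and to the identity. On $B_{R_1}\times\Gamma$ we have
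\begin{equation}\label{conj}
\gamma\circ\tilde h_k=h_k\circ\gamma,
\end{equation}
since both sides are close to $h_k$ and, by \eqref{model}, have the same image under $\Psi$.

\emph{Gluing.} By the Laurent expansion in $s$, a bounded holomorphic map $F$ on $B_{R_2+1}\times\Gamma$ splits as $F^++F^-$, with $F^+$ holomorphic for $w\in D_0$ and $F^-$ holomorphic for $w\in\C\setminus K$. Moving a function of $z$ from one part to the other, we arrange that $F^-=0$ at $w=0$. Both parts depend linearly on $F$, and $\|F^\pm\|_\infty\le C\|F\|_\infty$.

Write $\gamma=z+g$, and consider the bounded holomorphic maps $a:B_{R_2+1}\times D_0\to\C^d$ with $\|a\|_\infty\le(R_1-R_2)/2$. By Cauchy's estimates,
\[
a\longmapsto-\big[g(z+a,w)\big]^+
\]
is a contraction of this set when $\eta$ is small. Let $a$ be its fixed point, and put
\[
\alpha=z+a,\qquad\beta=z+\big[g(z+a,w)\big]^- .
\]
Then $\gamma\circ\alpha=\beta$ over $\Gamma$, and $\beta(z,0)=z$. Both $\alpha$ and $\beta$ tend uniformly to the identity as $\eta\to0$. So for small $\eta$ they are injective on a ball slightly larger than $B_{R'+1}$, and they have inverses on $B_{R'+1}$ which are close to the identity. For $z\in B_{R'}$ define
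\[
h'_k=\begin{cases}
\beta^{-1}\circ h_k\circ\beta,& w\in\Delta_k\setminus K,\\
\alpha^{-1}\circ\tilde h_k\circ\alpha,& w\in D_0,\ k\le m.
\end{cases}
\]
The two formulas agree over $\Gamma$ by \eqref{conj}. For $k>m$ the first formula covers all of $\Delta_k$. Since $\beta(z,0)=z$, the maps $h'_k$ satisfy \eqref{lead}. The $h_k$ are uniformly Lipschitz in $z$ on $B_{R_1}$, so $h'_k\to h_k$ as $\eta\to0$, uniformly in $k$. Thus for small $\eta$, $h'$ is a system and (a) holds.

Fix such an $\eta$. Over $D_0$, the bounded map $\Psi\circ\alpha$ satisfies
\[
(\Psi\circ\alpha)\circ h'_k=T^\eta_k\circ(\Psi\circ\alpha).
\]
By \eqref{model}, $\Theta\circ\Psi\circ\alpha$ is a chart of rank $\nu-1$ near $c$, which proves (b). If $d\ge2$, then $G\circ\Psi\circ\alpha$ is a chart near each real point of $D_0\setminus\{c\}$, which proves (c). \qed

\section{Proof of Theorem \ref{minimal}}

Let $p=0$ and $H\in\Aut(M,0)$. In formal normal coordinates (see \cite{BER}), the Taylor series of $M$ has the form
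\[
\Im w=\varphi(z,\bar z,\Re w),\qquad\varphi(z,0,u)=\varphi(0,\bar z,u)=0,
\]
and $M$ is of infinite type at 0 exactly when $\varphi(z,\bar z,0)=0$. Write $H=(f,g)$ in these coordinates. The formal curve $\{w=0\}$ is the Segre variety of the origin, so $H$ preserves it, and $g(z,0)=0$. The main step is the following.

\begin{lem}\label{curve}
Suppose that $M$ is of infinite type at $0$, that $dH(0)=\id$, and that $H\ne\id$. Then $M$ contains a complex curve through $0$.
\end{lem}

This proves the theorem at points of infinite type. The finite type case is known (compare \cite{KMZ}), and reduces to (A) as follows. Let $P$ be the lowest homogeneous part of $\varphi(z,\bar z,0)$, say of degree $n$, and give $z$ weight 1 and $w$ weight $n$. Suppose that $H\ne\id$ has the 2-jet of the identity. Let $F$ and $G$ be the parts of $f-z$ and $g-w$ of weights $\mu+1$ and $\mu+n$, where $\mu$ is least such that $(F,G)\neq0$. Since $g(z,0)=0$, we have $\mu>0$. The terms of weight $\mu+n$ in the equation $H(M)\subset M$ give $\Im G=2\Re(P_zF)$ on the real-analytic minimal hypersurface $\Im w=P$. So the real flow of $F\partial_z+G\partial_w$ preserves that hypersurface. This field vanishes to order at least 3, which contradicts (A).

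\medskip\noindent\emph{Proof of Lemma \ref{curve}:} We begin as in \cite{Kow}. Write the formal equation of $M$ as $w=\bar w\,S(z,\bar z,\bar w)$, where $S(z,0,\tau)=1$, and write $g=wg_1$. After canceling $\tau$, the complexified mapping equation is
\[
S\cdot g_1(z,\tau S)=\bar g_1(\chi,\tau)\,S\big(f(z,\tau S),\bar f(\chi,\tau),\bar g(\chi,\tau)\big),\qquad S=S(z,\chi,\tau).
\]
At $\chi=\tau=0$ it gives $g_1(z,0)=\bar g_1(0,0)=1$. Hence
\begin{equation}\label{gw}
g=w+O(w^2).
\end{equation}
In both cases below we pass to holomorphic coordinates, in which $M$ has a smooth defining function $\rho=\phi(z,\Re w)-\Im w$ with $\phi(0)=0$ and $d\phi(0)=0$.

\emph{The case $f(z,0)\not\equiv z$.} After rescaling $z$, we have $f(z,0)=z-z^{k+1}/k+\cdots$ with $k\ge1$. Truncate the formal change of coordinates at a sufficiently high order. By \eqref{gw}, in the resulting holomorphic coordinates we have, for $|w|\le|z|^{4k}$,
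\begin{equation}\label{est}
f^{-k}=z^{-k}+1+O(|z|),\qquad g-w=O(|z|^{8k}),\qquad |g_w-1|+|\rho|+|\rho_z|=O(|z|^{4k}).
\end{equation}
For large $R$ let $\Pi=\{x\in\C:\Re x+|\Im x|>R\}$. The set $\{z:z^{-k}\in\Pi\}$ has $k$ components. Fix one of them and use $x=z^{-k}$ as a coordinate on it.

Let $\mathcal K$ be the set of holomorphic functions $\gamma$ on $\Pi$ with $|\gamma(x)|\le|x|^{-4}$. It is convex, and compact for locally uniform convergence. Given $\gamma\in\mathcal K$ and $x_0\in\Pi$, define inductively
\[
p_n=(z_n,\gamma(x_n)),\qquad z_{n+1}=f(p_n),\qquad x_n=z_n^{-k}.
\]
By \eqref{est}, $|x_{n+1}-x_n-1|\le\frac14$, so $\Re x+|\Im x|$ increases by at least $\frac12$ at each step. Thus the $z_n$ stay in the chosen component, and $|x_n|\ge c(|x_0|+n)$ with an absolute constant $c>0$. Put
\[
(T\gamma)(x_0)=-\sum_{n\ge0}(g-w)(p_n).
\]
The terms are $O((|x_0|+n)^{-8})$. So for large $R$, the operator $T$ maps $\mathcal K$ continuously into itself, and it has a fixed point $\gamma$ by the Schauder--Tychonoff theorem. For this $\gamma$ we have $\gamma(x_1)=g(p_0)$, and therefore $p_{n+1}=H(p_n)$.

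The graph of $\gamma$ lies in $M$. To see this, write $\rho\circ H=\lambda\rho$ with $\lambda$ smooth. Differentiation gives
\[
(\rho_z\circ H)f_w+(\rho_w\circ H)g_w=\lambda\rho_w+\lambda_w\rho,
\]
so by \eqref{est},
\[
\lambda(p_n)=\frac{\rho_w(p_{n+1})}{\rho_w(p_n)}\big(1+O(|x_n|^{-4})\big).
\]
Hence $\lambda(p_0)\cdots\lambda(p_{n-1})$ has a nonzero limit. Its product with $\rho(p_0)$ is $\rho(p_n)$, which tends to 0. So $\rho(p_0)=0$.

The same argument applied to $H^{-1}$ gives graphs in $M$ over the components of $\{z:z^{-k}\in-\Pi\}$. The $2k$ domains together cover a punctured neighborhood of $z=0$. In the coordinate $x$, each component of an overlap is a quadrant $\{\pm\Im x>R+|\Re x|\}$. Let $\delta$ be the difference of the two graphing functions on such a quadrant, so that $\delta=O(|x|^{-4})$. Both graphs lie in $M$ and $d\phi(0)=0$, so $|\Im\delta|\le\frac12|\Re\delta|$. If $\delta\not\equiv0$, the open mapping theorem shows that $\Re\delta$ has no zeros. Harnack's inequality then gives $|\Re\delta|\ge c'|x|^{-2}$, with $c'>0$, for large $x$ on the axis of the quadrant. This is impossible, so $\delta\equiv0$.

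The graphs therefore fit together into the graph of one holomorphic function on a punctured disc, bounded by $|z|^{4k}$. It extends across 0 and gives the required curve.

\emph{The case $f(z,0)\equiv z$.} Now a nonzero convergent series, namely a component of $H-\id$ in the original coordinates, vanishes on the formal Segre variety. By the Newton--Puiseux theorem, that formal curve converges. Choose holomorphic coordinates in which it is $\{w=0\}$. Then $P(z)=\phi(z,0)$ vanishes to infinite order at 0, and
\[
H=(z+w^ma,\ w+w^mb),\qquad m\ge1,\qquad (a,b)|_{w=0}\not\equiv0 .
\]
We must show that $P\equiv0$ near 0. Suppose instead that $\Omega=\{P\ne0\}$ accumulates at 0.

For $z\in\Omega$ near 0 and $t\in[-1,1]$, write $X\approx Y$ if $X-Y=O(|z|^j)$ for every $j$, uniformly in $t$. Thus $P$ and all its derivatives are $\approx0$. Put
\[
q=\phi_u(z,0),\qquad\sigma=1+iq,\qquad\omega=i+\sigma t,
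\]
and consider the point $(z,w)\in M$ with $\Re w=tP(z)$. At this point
\begin{equation}\label{point}
w=P\omega+O(P^2),\qquad\rho_z=P_z+tPq_z+O(P^2),\qquad2\rho_w=q+i+O(P).
\end{equation}
Since $\rho$ vanishes at both $(z,w)$ and $H(z,w)$, Taylor's formula gives
\begin{equation}\label{taylor}
\Re\big(w^m(a\rho_z+b\rho_w)\big)=O(P^{2m}).
\end{equation}
Dividing by $P^m$, we get $\Re\big(\omega^mb(z,0)(q+i)\big)\approx0$. The numbers $(t+i)^m$ span $\C$ over $\R$ and $q(0)=0$, so $b(z,0)\approx0$. As $b$ is holomorphic, $b(z,0)\equiv0$. Hence $b=wb_1$, and $a_0(z)=a(z,0)$ vanishes at 0 to some finite order $K\ge0$.

We can now improve the remainder in \eqref{taylor}. The map $H$ moves $z$ by $O(P^m)$ and $w$ by $O(P^{m+1})$, and the second derivatives of $\rho$ in $z,\bar z$ are $\approx0$ along the segment from $(z,w)$ to $H(z,w)$. So the remainder divided by $P^{m+1}$ is $\approx0$. Substituting \eqref{point} and $t=(\omega-i)/\sigma$, we obtain
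\begin{equation}\label{AB}
\Re\big(A\omega^m+B\omega^{m+1}\big)\approx0,
\end{equation}
where
\[
A=a_0\Big(\frac{P_z}{P}-\frac{iq_z}{\sigma}\Big),\qquad B=\frac{a_0q_z}{\sigma}+\frac{b_1(z,0)(q+i)}2 .
\]
These coefficients do not depend on $t$, and $B$ is bounded.

Suppose first that $m\ge2$. At $q=0$, the real-linear map sending $(A,B)\in\C^2$ to the polynomial in $t$ on the left of \eqref{AB} is injective. Indeed, if that polynomial vanishes, then $(t-i)^m$ divides $A+B(t+i)$. The map is therefore uniformly injective for small $q$, and $A\approx0$. It follows that $\log|P|$ has bounded gradient on $\Omega$ near 0. This is impossible, because the segment from a point of $\Omega$ to the origin reaches a first zero of $P$.

Suppose finally that $m=1$. Put $\kappa=i/\sigma$, which is close to $i$. Then \eqref{AB} reads
\[
\Re\big(\sigma A(t+\kappa)+\sigma^2B(t+\kappa)^2\big)\approx0 .
\]
Since $B$ is bounded, so is $A$. The coefficient of $t^2$ gives $\Re(\sigma^2B)\approx0$, and the value at $t=-\Re\kappa$ then gives $\Im(\sigma A)\approx0$. Consequently, on $\Omega$,
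\begin{equation}\label{grad}
|P_z/P|\le C|z|^{-K},\qquad\Im(\sigma a_0P_z/P)=O(|z|^K).
\end{equation}
By the first estimate, $\Omega$ has no boundary point in a small punctured disc, so it contains that punctured disc. If $K\le1$, the same estimate bounds $|P|$ from below by a power of $|z|$, which is impossible. So $K\ge2$.

Consider the equation $\dot z=-i\sigma(z)a_0(z)$. By the second estimate in \eqref{grad}, the derivative of $\log|P|$ along a solution is $O(|\dot z|)$. After a rotation of $z$, the equation takes the form $\dot z/z=-cz^{K-1}(1+o(1))$ with $c>0$. Near 0, the sector $|\arg z|\le\pi/(4K-4)$ is then forward invariant, and in it $|z|$ decreases at a rate at least $|\dot z|/2$. So some solution tends to 0 along a path of finite length. On this path $\log|P|$ is bounded, contradicting $P(0)=0$.

Thus $P\equiv0$ near 0, and $M$ contains the curve $\{w=0\}$. \qed

\begin{thebibliography}{NDPK19}

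\bibitem[AK70]{AK}
D.~V. Anosov and A.~B. Katok.
\newblock New examples in smooth ergodic theory. Ergodic diffeomorphisms.
\newblock {\em Trans. Moscow Math. Soc.}, 23:1--35, 1970.

\bibitem[BER00]{BER}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild.
\newblock Convergence and finite determination of formal CR mappings.
\newblock {\em J. Amer. Math. Soc.}, 13:697--723, 2000.

\bibitem[BMR02]{BMR}
M.~S. Baouendi, N.~Mir, and L.~P. Rothschild.
\newblock Reflection ideals and mappings between generic submanifolds in complex space.
\newblock {\em J. Geom. Anal.}, 12:543--580, 2002.

\bibitem[CM74]{CM}
S.~S. Chern and J.~K. Moser.
\newblock Real hypersurfaces in complex manifolds.
\newblock {\em Acta Math.}, 133:219--271, 1974.

\bibitem[Ebe01]{Ebe}
P.~Ebenfelt.
\newblock Finite jet determination of holomorphic mappings at the boundary.
\newblock {\em Asian J. Math.}, 5:637--662, 2001.

\bibitem[ELZ03]{ELZ}
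P.~Ebenfelt, B.~Lamel, and D.~Zaitsev.
\newblock Finite jet determination of local analytic CR automorphisms and their parametrization by 2-jets in the finite type case.
\newblock {\em Geom. Funct. Anal.}, 13:546--573, 2003.

\bibitem[For03]{For}
F.~Forstneri\v c.
\newblock Noncritical holomorphic functions on Stein manifolds.
\newblock {\em Acta Math.}, 191:143--189, 2003.

\bibitem[Hak98]{Hak}
M.~Hakim.
\newblock Analytic transformations of $(\C^p,0)$ tangent to the identity.
\newblock {\em Duke Math. J.}, 92:403--428, 1998.

\bibitem[HN16]{HN}
A.~Hayashimoto and V.~T. Ninh.
\newblock Infinitesimal CR automorphisms and stability groups of infinite-type models in $\C^2$.
\newblock {\em Kyoto J. Math.}, 56:441--464, 2016.

\bibitem[Juh09]{Juh}
R.~Juhlin.
\newblock Determination of formal CR mappings by a finite jet.
\newblock {\em Adv. Math.}, 222:1611--1648, 2009.

\bibitem[KMZ14]{KMZ}
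M.~Kol\'a\v r, F.~Meylan, and D.~Zaitsev.
\newblock Chern--Moser operators and polynomial models in CR geometry.
\newblock {\em Adv. Math.}, 263:321--356, 2014.

\bibitem[KN15]{KN}
K.-T. Kim and V.~T. Ninh.
\newblock On the tangential holomorphic vector fields vanishing at an infinite type point.
\newblock {\em Trans. Amer. Math. Soc.}, 367:867--885, 2015.

\bibitem[Kow01]{Kow}
R.~T. Kowalski.
\newblock A hypersurface in $\C^2$ whose stability group is not determined by 2-jets.
\newblock arXiv:math/0107170, 2001.

\bibitem[Kru18]{Kru}
B.~Kruglikov.
\newblock Blow-ups and infinitesimal automorphisms of CR-manifolds.
\newblock arXiv:1806.03458, 2018.

\bibitem[KZ05]{KZ}
S.-Y. Kim and D.~Zaitsev.
\newblock Remarks on the rigidity of CR-manifolds.
\newblock arXiv:math/0501395, 2005.

\bibitem[LM07]{LM07}
B.~Lamel and N.~Mir.
\newblock Finite jet determination of CR mappings.
\newblock {\em Adv. Math.}, 216:153--177, 2007.

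\bibitem[LM22]{LM22}
B.~Lamel and N.~Mir.
\newblock Two decades of finite jet determination of CR mappings.
\newblock {\em Complex Anal. Synerg.}, 8:19, 2022.

\bibitem[LS18]{LS}
L.~L\'opez-Hernanz and F.~Sanz S\'anchez.
\newblock Parabolic curves of diffeomorphisms asymptotic to formal invariant curves.
\newblock {\em J. Reine Angew. Math.}, 739:277--296, 2018.

\bibitem[NDPK19]{NDPK}
V.~T. Ninh, T.~N.~O. Duong, V.~H. Pham, and H.~Kim.
\newblock Infinitesimal CR automorphisms and stability groups of nonminimal infinite type models in $\C^2$.
\newblock arXiv:1908.11565, 2019.

\bibitem[PM95]{PM}
R.~P\'erez-Marco.
\newblock Nonlinearizable holomorphic dynamics having an uncountable number of symmetries.
\newblock {\em Invent. Math.}, 119:67--127, 1995.

\bibitem[Zai02]{Zai}
D.~Zaitsev.
\newblock Unique determination of local CR-maps by their jets: a survey.
\newblock {\em Rend. Mat. Acc. Lincei (9)}, 13, 2002.

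\end{thebibliography}

\end{document}
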